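# Dynamic Three-Dimensional Range Reporting with Optimal Query Cost

Claude

*Autonomous unpublished manuscript*

**Abstract**

We give a deterministic dynamic data structure that answers three-dimensional orthogonal range reporting queries in the optimal $O(\log_B N+\frac kB)$ I/Os, for every block size $B$. It occupies $O(\frac NB\log_2^2N(\log_2\log_2B)^2)$ blocks, and an update costs $O(1/B^{1-\varepsilon}+(\log_2N)^{O(1)}/B)$ amortized I/Os. On the word RAM the same method gives the optimal query time $O(\log_2N/\log_2\log_2N+k)$ with polylogarithmic update time.

## 1 Introduction

In dynamic orthogonal range reporting we store a set $S$ of $N$ points under insertions and deletions, and a query asks for the $k$ points of $S$ in an axis-parallel box. We show that in three dimensions queries can be answered in $O(\log_BN+\frac kB)$ I/Os with polylogarithmic update cost. For comparison-based data structures this query bound is optimal even in one dimension and without updates.

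We work in the external memory model, where one I/O transfers a block of $B\ge2$ words between disk and main memory. A word holds a coordinate or $\Theta(\log_2N)$ bits, and coordinates are only compared and copied. We need $O(B)$ words of main memory. As usual for update costs below one I/O, a constant number of blocks stays in memory between operations. Logarithms in asymptotic bounds are read as at least 1.

The optimal query cost is known for dynamic sets in the plane [8] and for static sets in three dimensions [26, 1, 2]. In the plane, updates can also be accelerated by buffering [23, 12]. For dynamic sets in three dimensions, Nekrich [22] obtained query cost $O(\log_B^2N+\frac kB)$ and update cost $O(\log_2^3N)$, and asked whether the latter can be reduced substantially. We know of no later improvement of this result.

The second logarithmic factor is also present on the RAM. There the best query time known to us with polylogarithmic updates is $O((\log_2N/\log_2\log_2N)^{d-1}+k)$ in $d$ dimensions [21, 15]. If only insertions are allowed, $O(\log_2N(\log_2\log_2N)^2+k)$ is possible for $d=3$ [20].

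| Model | Ref. | Query | Space | Update |
|---|---|---|---|---|
| IO | [2] | $\log_BN+\frac kB$ | $\frac NB(\log_2N/\log_2\log_BN)^3$ | static |
| IO | [8]+[5] | $\log_BN\frac{\log_2N}{\log_2\log_2N}+\frac kB$ | $\frac NB\log_2^{2+\varepsilon}N$ | $\log_BN\log_2^{1+\varepsilon}N$ |
| IO | [22] | $\log_B^2N+\frac kB$ | $\frac NB\log_2^2N\log_2^2B$ | $\log_2^3N$ |
| IO | Thm. 1 | $\log_BN+\frac kB$ | $\frac NB\log_2^2N(\log_2\log_2B)^2$ | $\frac1{B^{1-\varepsilon}}+\frac{\log_2^\gamma N}B$ |
| RAM | [21, 15] | $(\frac{\log_2N}{\log_2\log_2N})^2+k$ | $N\log_2^{O(1)}N$ | $o(\log_2^2N)$ |
| RAM | Thm. 2 | $\frac{\log_2N}{\log_2\log_2N}+k$ | $N\log_2^{O(1)}N$ | $\log_2^{O(1)}N$ |

Table 1: Asymptotic bounds in three dimensions. Here $\varepsilon>0$ is an arbitrary constant and $\gamma$ is an absolute constant.

Our query cost is optimal for all $B$, and our space bound never exceeds that of [22]. If $B\ge\log_2^{\gamma+1}N$, the update cost is $o(1)$ and all three bounds of [22] are improved. If $B<\log_2^{\gamma-3}N$, our update bound is polylogarithmic but larger than $\log_2^3N$.

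Our starting point is Chan's method for dynamic convex hulls [13, 14], see also [19]. As in the logarithmic method [11], the points are divided into static groups, each with a hierarchy of shallow cuttings. Points that lie in many cells are pruned, and the points of a cell are reinserted when the cell has seen many deletions. A query searches every group separately, which costs a product of two logarithms [13, 16].

In section 2 we show that for dominance ranges all hierarchies can be searched together at the cost of one search. Related savings were obtained by different methods for static axis-aligned subdivisions [3] and for insertion-only nearest neighbor search [18]. In section 3 we arrange the cuttings in a tree that can process deletions in batches. Section 4 combines these tools into a data structure with optimal queries but large space. In section 5 we reduce the space by keeping almost all points in a static data structure, which is constructed in section 6. To our knowledge the simultaneous search, the batched treatment of deletions, and the space reduction are new.

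## 2 Simultaneous Search in Staircases

**Notation.** Until section 5, $N$ is a fixed upper bound on the number of points and updates. We assume that $N\ge B$ and that $N$ exceeds a suitable constant. Fix $0<\delta\le1/2$ and let
$$\lambda=\lfloor\log_2N\rfloor+1,\qquad b=\lceil B^\delta\rceil+\lambda,\qquad L=\lceil B/\lambda^2\rceil .$$
Then
$$L\le B\le\lambda^2L\qquad\text{and}\qquad\lambda^2(L-1)<B.\tag{1}$$
We write $\tilde O(f)$ for $O(b^{O(1)}f)$, where the exponent does not depend on $\delta$. A *short search* is a search in a B-tree with $b^{O(1)}$ keys. It costs $O(1+\log_Bb)$ I/Os, so $O(\log_bN)$ short searches cost $O(\log_BN)$ I/Os.

Ties on one axis are broken lexicographically by the other coordinates. Thus distinct points differ on every axis, and the sides of a query may be open or closed. Lists of points are sorted by $z$-coordinate, so that unions and differences can be computed by merging.

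A standard three-dimensional *range tree* on $n\le N$ points occupies $O(\lambda^2\lceil n/B\rceil)$ blocks and is built in $\tilde O(1+n/B)$ I/Os. It answers a query in $O(\lambda^3+\frac kB)$ I/Os and returns the answer as $O(\lambda^2)$ sorted lists.

**Staircases.** We write $p\le q$ if this inequality holds in each coordinate. A point $q$, whose coordinates may be $+\infty$, is identified with the orthant $\{p:p\le q\}$, and $\infty$ denotes the whole space. For a set $P$ and a box $Q$ let $P(Q)=P\cap Q$. A dominance query asks for $S(q)$.

A *staircase* is a union of finitely many orthants, called its *corners*. Using range trees on the corners, we can find in polylogarithmic time a corner above a given point, or the highest point of the staircase on an axis-parallel line. Corners will be so few that we can process them with internal memory algorithms at one I/O per step.

**Fact 1** *If two staircases have $n$ corners in total, then their intersection is a staircase with at most $3n$ corners, computable in $n\log_2^{O(1)}n$ time.*

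*Proof*: Every maximal point of the intersection is the coordinatewise minimum of two corners, one from each staircase. It shares two coordinates with one of them. Hence it lies on one of the $3n$ axis-parallel rays going down from the corners, and it is the highest point of that ray in the other staircase. We output these highest points. $\square$

The next fact counts vertices by triples, as is done for arrangements of polytopes [10].

**Fact 2** *Let $U^1,\dots,U^\mu$ be staircases. Let $V$ consist of $\infty$ and the corners of all staircases $U^i\cap U^j\cap U^l$, where indices may coincide. For every point $u$ there is a point $u^*\in V$ such that $u\le u^*$ and every $U^i$ that contains $u$ also contains $u^*$.*

*Proof*: If no $U^i$ contains $u$, take $u^*=\infty$. Otherwise let $W$ be the intersection of the staircases that contain $u$. Increase the $x$-, then the $y$-, and then the $z$-coordinate of $u$ as far as possible within $W$. Since $W$ is closed downwards, the resulting point $u^*$ is maximal in $W$. For each axis, choose one of these staircases that prevents a further increase along this axis; if the coordinate is $+\infty$, choose any of them. Then $u^*$ is maximal in the intersection of the three chosen staircases, and is therefore one of its corners. $\square$

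**Guides.** A *grid* of a corner $c$ is a product of three sets of $b^{O(1)}$ coordinates whose largest point is $c$. For $q\le c$ let $\lceil q\rceil_c$ be the smallest grid point above $q$. The information stored at this grid point can be reached with three short searches and one array access.

A *guide* of height $h$ consists of sets of corners $C_0=\{\infty\},C_1,\dots,C_h$ with $|C_t|=O(b^t)$. Let $U_t$ be the staircase with corners $C_t$, and let $U_t=\emptyset$ for $t>h$. Every $c\in C_t$ has a grid, and each point of this grid outside $U_{t+1}$ carries a *label*. A label is a *valid answer* for $q$ if it is the label of $\lceil q\rceil_c$ for some corner $c\ge q$.

A single guide is easy to search. Every unlabeled grid point stores a corner of the next level above it, and we follow these pointers until we reach a label. This takes $O(h+1)$ short searches.

**Data Structure.** We now maintain a collection of guides of height $O(\log_bN)$. It contains $O(\log_bN)$ guides with one-word labels. If $L\ge2$, it may also contain $O(\lambda^2)$ guides with labels of $O(L)$ words. A guide keeps its index $i$ while it is in the collection, and $U^i_t$ denotes its staircase on level $t$.

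Let $V_t$ be the set of Fact 2 for the staircases $U^i_t$. By Fact 1, $|V_t|=\tilde O(b^t)$. For each $v\in V_t$ and each guide $i$ with $v\in U^i_t$, choose a corner $c_i\ge v$ on level $t$ of that guide. On each axis, the grid of $v$ consists of the coordinate of $v$ and all smaller coordinates in the grids of the chosen corners. Consequently
$$q\le\lceil q\rceil_v\le\lceil q\rceil_{c_i}\qquad\text{for all }q\le v.\tag{2}$$
Every point $u$ of the grid of $v$ stores the labels of those points $\lceil u\rceil_{c_i}$ that are labeled. Except on the last level, it also stores a pointer to the point $u^*\in V_{t+1}$ given by Fact 2 for the staircases $U^i_{t+1}$.

**Search Procedure.** On level $t$ we hold a point $v\in V_t$ such that $q\le v$, and $v\in U^i_t$ for every guide $i$ not yet answered. We start with $v=\infty$.

Compute $u=\lceil q\rceil_v$ and consider an unanswered guide $i$. By (2), $\lceil u\rceil_{c_i}=\lceil q\rceil_{c_i}$. If this point is labeled, then its label is stored at $u$ and is a valid answer. Otherwise it lies in $U^i_{t+1}$, and hence so do $u$ and $u^*$. We can therefore continue with $u^*$. A guide of height $h$ is answered on level $h$ at the latest.

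If $L\ge2$, all labels stored at $u$ occupy $O(B)$ words by (1). We read them and keep the first label of each guide in main memory. If $L=1$, then $u$ also stores a bit mask of the guides whose labels it holds. Comparing it with the mask of unanswered guides, we fetch just one label per guide during the whole search. In both cases the cost is dominated by $O(\log_bN)$ short searches.

**Updates.** A guide of height $h$ has no influence on the data stored on levels $t>h$. When it is added or removed, we rebuild levels $h,\dots,0$. This involves only staircases on levels at most $h+1$. They have $\tilde O(b^h)$ corners in total, however large the other guides are. We have proved the following.

**Lemma 1** *A collection of guides as above can be maintained so that valid answers for a point $q$ in all guides are found in $O(\log_BN)$ I/Os. Adding or removing a guide of height $h$ costs $\tilde O(b^h)$ I/Os.*

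## 3 Cell Trees

We build guides from shallow cuttings, which are closely related to the approximate boundaries of [26, 22]. The following result is due to Afshani and Tsakalidis [4] in internal memory and to Nekrich and Rahul [24, Theorem 1] in external memory.

**Fact 3** *For a set $P$ of $n$ points and $\kappa\ge1$, there is a staircase with $O(1+n/\kappa)$ corners that contains every $q$ with $|P(q)|\le\kappa$ and whose corners $c$ satisfy $|P(c)|\le10\kappa$. Such a $\kappa$-cutting can be computed in $O(n\log_2n)$ time, and in $O(\lceil n/B\rceil\log_2n)$ I/Os.*

**Frames.** Let $P$ be a set of $n\le N$ points, and let $K\ge6L$ and $\Delta$ be parameters. A *frame* is a tree of boxes of height at most $\lambda$ and degree at most four. Its root is the whole space, and each box is contained in its parent. We require that every point of space lies in at most $\sigma=O(\lambda^3)$ nodes, and that there are $O(1+\sigma n/K)$ nodes.

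The leaves of a frame are called *regions*. A region may reverse the directions of some axes, and its staircases and grids are formed with respect to these directions. When we work in a region $R$, only points of $R$ are regarded as lying in a corner; thus $P(q)$ means $P(q\cap R)$. Section 4 uses only the trivial frame, which has one node and $\sigma=1$.

**Construction.** Let $h\ge0$ be minimal with $Kb^h\ge n$, and let $\kappa_t=Kb^{h-t}$. We construct sets $P=P_0\supseteq\dots\supseteq P_h$ and a guide of height $h$ for every region. The corners of these guides are called *cells*, and a labeled point in the grid of $c$ has the label $c$. We maintain the bound $|P_t(c)|\le10\kappa_t$ for cells on level $t$, which holds for $t=0$.

Suppose that level $t<h$ has been constructed. Let $\kappa=\kappa_{t+1}$ and consider a region $R$. On each axis, the grid of $c\in C_t$ consists of every $\lfloor\kappa/6\rfloor$-th coordinate of $P_t(c)$ and the coordinate of $c$. It has $O(b^3)$ points, and
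$$|P_t(\lceil q\rceil_c)|\le|P_t(q)|+\kappa/2\qquad\text{for all }q\le c.\tag{3}$$
If $|P(R)|\le\kappa$, then $C_{t+1}=\{\infty\}$, as on all earlier levels. Otherwise we obtain $C_{t+1}$ in two steps.

1. Intersect a $\kappa$-cutting of $P_t(R)$ with $U_t$, using Fact 1. Make each resulting corner a child of one cell of $C_t$ above it.
2. If a cell $c$ has more children than grid points, replace its children by those of its grid points $u$ that satisfy $|P_t(u)|\le2\kappa$.

When all regions have been treated, we prune as in [13]: $P_{t+1}$ consists of the points of $P_t$ that lie in at most $\Delta$ cells of level $t+1$, counted over all regions. On level $h$ the grid of a cell $c$ is just $\{c\}$. Identifying each region with its cell on level 0, we obtain one tree, the *cell tree*.

**Analysis.** Every new cell contains at most $10\kappa$ points of $P_t$. Moreover, every $q\in U_t$ with $|P_t(q)|\le\kappa$ lies in $U_{t+1}$. Indeed, after step 1 it is below a child of some cell $c$. If step 2 replaces that child, then $\lceil q\rceil_c$ becomes a child by (3). Hence every labeled grid point on level $t$ contains more than $\kappa$ points of $P_t$. By (3), a query that is rounded to such a point contains more than $\kappa/2=\kappa_t/(2b)$ of them.

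Step 2 does not increase the number of cells. If $|P(R)|>\kappa_{t+1}$, we therefore have $|C_{t+1}|\le3|C_t|+O(|P(R)|/\kappa_{t+1})$. Since $b\ge6$, this gives $|C_t|=O(1+|P(R)|/\kappa_t)$, which is $O(b^t)$ as required for a guide. It follows that there are $O(\sigma n)$ incidences between $P_t$ and the cells of level $t+1$. Thus $O(\sigma n/\Delta)$ points are pruned on each level.

We obtain the sets $P_t(R)$ and $P_t(c)$ from a range tree on $P_t$. Counts for grid points are computed by scanning, and incidences are counted by sorting. All other work takes $\tilde O(1)$ steps per cell. We treat regions and cells one at a time and add incidences to the counters in portions of $n$. Then the working space is $O(\lambda^2\lceil n/B\rceil)$ blocks plus $O(b^3)$ blocks per node. The sets $P_t(c)$ are not kept.

**Lemma 2** *A cell tree can be built in $\tilde O(1+n/L)$ I/Os and has the following properties.*

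*(a) It has $O(\lambda(1+\sigma n/K))$ nodes, each with $O(b^3)$ children and grid points.*

*(b) A cell on level $t$ contains at most $10\kappa_t$ points of $P_t$.*

*(c) If a cell on level $t<h$ is a valid answer for $q$, then $|P_t(q)|\ge\kappa_t/(2b)$.*

*(d) For $t\ge1$, each point of $P_t$ lies in at most $\Delta$ cells of level $t$. Also $|P\setminus P_h|=O(\sigma\lambda n/\Delta)$.*

### 3.1 Batched Deletions

We cannot afford to look up a deleted point, so we do not know whether it belongs to $P_t$. If it does not, it may lie in very many cells. The following procedure discards such points as soon as they become expensive. In this subsection $\Delta$ and $K/L$ are $b^{O(1)}$, and
$$\theta_t=Lb^{h-t}=\kappa_tL/K .$$

**Sifting.** To *sift* a set $X$, give the list $X$ to the root of the cell tree. A node whose list has at least $L$ points gives each child the sublist of points lying in that child. We process the frame first and then the cells, level by level. When the lists of a level $t\ge1$ have been formed, every point that occurs in more than $\Delta$ of them is *dropped* from all of them. Only then do we proceed to the next level.

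Let $X_t$ consist of the points not dropped on levels $1,\dots,t$, and let $X^*=X_h$. We say that $X$ *hits* a cell on level $t$ if the cell ends up with a list of at least $\theta_t$ points. If $X$ does not hit $c$, the *short list* of $X$ at $c$ is the list of the lowest ancestor of $c$ that has one, where $c$ counts as its own ancestor. It can be located in $O(\lambda)$ I/Os.

**Lemma 3** *Let $c$ be a cell on level $t$.*

*(a) $X\cap P_t\subseteq X_t$.*

*(b) If $X$ hits $c$, then the list of $c$ is $X_t(c)$. Otherwise the short list contains $X_t(c)$ and has fewer than $\theta_t$ points.*

*(c) Sifting takes $\tilde O(1+|X|/L)$ I/Os. The sum of $\kappa_s$ over all hit cells, where $s$ is the level of the cell, is $\tilde O(|X|)$.*

*Proof*: Part (a) follows from Lemma 2(d).

A child is contained in its parent. By induction, a cell $c$ on level $t$ that receives a list ends up with exactly $X_t(c)$. If $c$ receives no list, then its lowest ancestor with a list has fewer than $L\le\theta_t$ points, and these include $X_t(c)$. This proves (b).

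After dropping, all lists together contain at most $(\sigma+h\Delta)|X|$ points. Hence $\tilde O(|X|/L)$ nodes pass on their lists, each to $O(b^3)$ children. The points to be dropped are found by sorting. Finally, for a hit cell on level $s$, the number $\kappa_s$ is at most $K/L$ times the length of its list. $\square$

**Logs.** A *log* stores the union of a sequence of sets whose sizes add up to at most $N$. It consists of *chunks*. An appended nonempty set forms a chunk whose weight is its size. While two chunks have weights with the same $\lfloor\log_2\cdot\rfloor$, we replace them by their union and add their weights. The resulting new chunk is sifted, and the lists of the replaced chunks are erased.

There are at most $\lambda$ chunks at any time, and each node has a pointer slot for each of them. If $r$ sets of total size $m$ are appended, then all chunks ever formed have total size at most $\lambda m$. The total cost is $\tilde O(r+m/L)$ I/Os.

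Deleted points will be appended to a *deletion log*. A cell becomes permanently *retired* when a chunk of this log hits it.

**Fact 4** *Let $K\ge Bb^4$. Suppose that a cell $c$ on level $t<h$ is a valid answer for $q$ and is not retired. Then at least $\lambda^3B\theta_t/(4L)$ points of $P(q)$ are not in the deletion log.*

*Proof*: By Lemma 2(c), $|P_t(q)|\ge b^3B\theta_t/(2L)$. By Lemma 3, each chunk contains fewer than $\theta_t$ points of $P_t(c)$. It remains to note that $\lambda\theta_t\le b^3B\theta_t/(4L)$ and $b\ge\lambda$. $\square$

## 4 Dominance Reporting with Batched Updates

An *update* declares a point present or absent; redundant updates are allowed. We call a data structure *batched* if it has two properties. First, starting from the empty set, it processes any $r\ge1$ batches with $m\le N$ updates in total in $\tilde O(r+m/L)$ I/Os. This also bounds its space. Second, between batches it answers queries in $O(\log_BN+\frac kB)$ I/Os in the worst case.

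We process a batch by deleting all points it mentions and then inserting those whose last update declares them present.

**Data Structure.** We maintain groups $G_0,G_1,\dots$. A group is built on a subset $P$ of the current set. It has a cell tree with the trivial frame, $K=Bb^4$, and $\Delta=\Theta(b\lambda)$ so large that $|P\setminus P_h|\le|P|/(2b)$.

Each group has two logs. The deletion log receives all deletions made after the group was built. The *move log* receives the points that are moved from this group to other groups. The group *owns* the points of $P_h$ that are in neither log. Every point of the current set will be owned by exactly one group.

Each cell $c$ that is not retired stores a set $A_c\subseteq P_h(c)$, initially equal to $P_h(c)$. We maintain two invariants.

- (I1) A retired cell contains no owned point.
- (I2) If $c$ is not retired, then $A_c$ contains all owned points in $c$ and is disjoint from every current chunk that hits $c$.

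By (I2) and Lemma 3, the owned points in $c$ are obtained by subtracting from $A_c$ the short lists of the chunks that do not hit $c$. In particular, if $c$ is on level $t$, at most $2\lambda(\theta_t-1)$ points of $A_c$ are not owned.

To store $A_c$, we form a second grid from the coordinates of $c$ and every $\theta_t$-th coordinate of $A_c$ on each axis. It has $O(K/L)=b^{O(1)}$ coordinates per axis. Each grid point stores the list of all points of $A_c$ below it. These lists are built in $\tilde O(\kappa_t/L)$ I/Os, so a whole group is built in $\tilde O(1+|P|/L)$ I/Os.

If $L\ge2$, we also build a guide for each chunk $X$ of either log. Apply Lemma 2 to $X^*$ with the trivial frame, $6L$ in place of $K$, and no pruning. Replace the label of each cell $c$ on the last level by the list $X^*(c)$, which has $O(L)$ points. Replace all other labels by the empty list. By Lemma 2(c),
$$\text{if }|X^*(q)|<L,\text{ then every valid answer for }q\text{ contains }X^*(q).\tag{4}$$

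The guides of all groups and chunks are kept in the data structure of Lemma 1. We will see that there are $O(\log_bN)$ groups, and hence $O(\lambda^2)$ chunks. Adding or removing the guide of a set of $n$ points costs $\tilde O(1+n/L)$ I/Os.

**Search Procedure.** Given $q$, we find valid answers in all guides. Consider a group $G$ that owns $k_G$ points below $q$. Let $c$ be its answer and $t$ the level of $c$.

If $c$ is retired, then $k_G=0$ by (I1). Otherwise we round $q$ up in the second grid of $c$ and read the list stored there. It consists of the $k_G$ required points, at most $3\theta_t$ points that are not below $q$, and at most $2\lambda(\theta_t-1)$ logged points. It remains to discard the logged points below $q$.

Suppose that $t=h$, so that $\theta_t=L$. By (1) the list has $k_G+O(B)$ points. If $L=1$, none of them is logged. If $L\ge2$, a logged point $p\in A_c$ belongs to a chunk $X$ that does not hit $c$. By Lemma 3, $p\in X^*$ and $|X^*(q)|<L$. So by (4), if $p\le q$, then $p$ occurs in the answer for $X$. The answers for the chunks of $G$ are in main memory and contain no point owned by $G$. We discard the points that occur in them.

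Suppose that $t<h$. We locate the at most $2\lambda$ short lists, merge them, and subtract the result. Apart from $O(k_G/B)$, this costs $O(\lambda^2\theta_t/L)$ I/Os. All points of $P$ outside the deletion log are in the current set, whichever group owns them. By Fact 4 the extra cost is therefore $O(k/(\lambda B))$.

Each group thus needs $O(1)$ short searches and $O(1+\frac{k_G}B+\frac k{\lambda B})$ further I/Os. The sum over all groups is $O(\log_BN+\frac kB)$.

**Insertions.** Let $w_j$ be the size of the set $P_h$ of $G_j$, or 0 if $G_j$ does not exist. To insert a set $Y$, find the least $i$ with $|Y|+w_0+\dots+w_i\le Kb^i$. Since each summand is at most $N$, we have $i=O(\log_bN)$.

Collect $Y$ and the points owned by $G_0,\dots,G_i$, and discard these groups. Build $G_i$ on the collected points, build $G_{i-1}$ on the points pruned from $G_i$, and so on. At most $K$ points reach $G_0$, so nothing is pruned there. The cost is $\tilde O(Kb^i/L)$, plus the cost of reading and discarding the old logs, which we charge to their creation.

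For $i=0$ this cost is $\tilde O(1)$. For $i\ge1$ let $W=w_0+\dots+w_{i-1}$. Initially, and after each rebuilding with index at least $i$, we have $W\le Kb^{i-1}/2$. A rebuilding with a smaller index increases $W$ by at most the number of inserted points. Index $i$ is chosen only if $|Y|+W>Kb^{i-1}$. Hence more than $Kb^{i-1}/2$ points, including $Y$, have been inserted since the last rebuilding with index at least $i$. Summing over $i$, we pay $\tilde O(1)$ per inserted set and $\tilde O(1/L)$ per inserted point.

**Deletions.** We append the deleted set to the deletion log of every group and proceed as follows in each group. For every cell $c$ that the new chunk retires, we compute the owned points in $c$. To do so, we subtract from $A_c$ the list of the new chunk and the short lists of the chunks that do not hit $c$. Let $Z$ be the union of the results. Appending $Z$ to the move log restores (I1).

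Next, for each cell $c$ that is not retired and is hit by the new chunk of the move log, we subtract the list of this chunk from $A_c$ and rebuild the second grid. This restores (I2). When all groups have been treated, we insert the union of their sets $Z$.

By Lemma 3(c), handling the cells hit by a chunk $X$ costs $\tilde O(|X|/L)$ I/Os. By Lemmas 2(b) and 3(c), a chunk $X$ of a deletion log causes $\tilde O(|X|)$ moves. Chunks of move logs cause no moves. Each deletion enters $O(\log_bN)$ logs, so $m$ updates cause $\tilde O(m)$ moves altogether. The total cost, including reinsertions and the maintenance of guides, is $\tilde O(r+m/L)$.

**Lemma 4** *There is a batched data structure for three-dimensional dominance queries.*

### 4.1 General Boxes

Suppose that we have a batched data structure for queries bounded on one side in $x$. By reflection this can be either side. We add the second side with a range tree that has buffers [7] in its nodes.

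**Data Structure.** The leaves partition the $x$-axis into intervals and store at most $2L$ points each. They are the elements of a weight-balanced B-tree [9] with branching parameter $b$. This tree has degree $O(b)$ and height $O(\log_bN)$. A node with $w$ leaves is split only after $\Omega(w)$ leaves have been added below it, and its parent has $O(bw)$ leaves.

Each internal node $v$ has a buffer of fewer than $L$ updates. Let $S_v$ be the set produced by the updates that have left this buffer. For each boundary between two children, we store the parts of $S_v$ to its left and to its right in two batched data structures. They support the conditions $x\ge a$ and $x\le a'$, respectively.

**Updates.** We cut a batch into portions of at most $L$ updates and give them to the root one at a time. A node that holds at least $L$ updates applies the $L$ oldest ones to its data structures as a batch and distributes them among its children. Leaves execute the updates they receive. Altogether this costs $\tilde O(r+m/L)$ I/Os.

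After each portion, leaves with more than $2L$ points are halved, one at a time. Leaves are never merged. A leaf is split only after $\Omega(L)$ insertions, so there are $O(m/L)$ such splits. When an internal node with $w$ leaves is split, we divide its buffer. We then rebuild the data structures of the two new nodes and of their parent from the leaves and buffers below them. This costs $\tilde O(w)$ I/Os, which amounts to $\tilde O(1)$ per new leaf. No secondary data structure receives more than $m$ updates, including its initial points.

**Search Procedure.** For a query with $x$-range $[a,a']$, descend to the lowest node $v$ whose interval contains $[a,a']$. If $v$ is a leaf, scan it. Otherwise choose a boundary in $v$ that separates $a$ from $a'$ and query its two data structures. By (1), the buffers on the search path contain $O(B)$ updates. We keep them in main memory and use them to correct the output. The cost is $O(\log_BN+\frac kB)$.

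We apply this transformation to the three axes in turn.

**Lemma 5** *There is a batched data structure for three-dimensional orthogonal range reporting.*

## 5 Range Reporting in Small Space

Lemma 5 loses a factor $b^{O(1)}$ in space. We therefore use it for only a $1/b^{O(1)}$ fraction of the points. The others are kept in the static data structure of Lemma 6 (section 6), and a cell tree tells us when that data structure would report too many deleted points.

**Phases.** Sets of $O(B)$ points are kept in main memory. Otherwise we work in phases. Let $P$ be the current set at the start of a phase and let $N=|P|$. Updates are collected in a buffer of size $L$ in main memory, and queries use this buffer to correct their output.

Let $r=\lfloor N/(Bb^\beta)\rfloor$, where the constant $\beta$ is chosen below. The first $r$ full buffers are processed as batches. When the buffer is full once more, we list the current set and start a new phase. The size of the set stays $\Theta(N)$ during a phase. If $r=0$, we need only the static data structure on $P$. So let $r\ge1$.

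**The Frame.** Each node of the frame is a box in which some axes are *oriented*; at the root none is. A node is a region if all three axes are oriented or if it contains at most $K$ points of $P$. In any other node we take the first axis that is not oriented and halve the points by a plane orthogonal to it. Each half yields two children. In one of them the axis remains unoriented. In the other it is oriented away from the plane.

The height is at most $\lambda$. A node containing a given point is determined by its depth and by the steps at which axes were oriented, and orienting the third axis ends the path. Hence $\sigma=O(\lambda^3)$. Every node other than the root contains at least $K/2$ points, so there are $O(1+\sigma N/K)$ nodes. The frame is built depth-first in $\tilde O(N/B)$ I/Os. We pack subtrees of height $\Theta(\log_2B)$ into $O(1)$ blocks, so that a path is traversed in $O(\log_BN)$ I/Os.

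A query box that lies on one side of the plane is passed to the unoriented child on that side. Otherwise it is cut and passed to the two oriented children. In this way it is divided into at most eight disjoint *pieces*, each inside a region. If all axes of the region $R$ are oriented, the piece has the form $q\cap R$ for an orthant $q$.

**Data Structure.** Write the cost in Lemma 5 as $O(b^\alpha(r+m/L))$. We build a cell tree on $P$ with the above frame, $K=Bb^7$ and $\Delta=b^{\alpha+6}$. It has a deletion log but no move log and no sets $A_c$. We store $P_h$ in the static data structure of Lemma 6 and in a range tree. We also maintain three instances of Lemma 5.

- $\mathcal I$ starts with $P\setminus P_h$ and receives all updates.
- $\mathcal C$ contains the points of $P_h$ that lie in a retired cell and are not in the log.
- $\mathcal D$ contains the sets $X^*$ of all current chunks $X$. Copies of a point from different chunks are distinguished by a tag that serves as the last tie-breaker.

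To process a batch, we apply it to $\mathcal I$, delete all points it mentions from $\mathcal C$, append these points to the log, and update $\mathcal D$. For each newly retired cell $c$, we obtain $P_h(c)$ from the range tree and subtract the list of the new chunk and the short lists of the other chunks. The remaining points of all these cells are inserted into $\mathcal C$ in one batch. Apart from the buffered updates, the current set is the disjoint union of $\mathcal I$ and the unlogged points of $P_h$.

**Search Procedure.** We first query $\mathcal I$. Then, for each piece $Q$, we find a cell $c$ containing it. In a region with at most $K$ points we take the only cell on level $h$. In any other region we search its guide. Let $t$ be the level of $c$. We report the unlogged points of $P_h(Q)$ as follows.

1. If $c$ is retired, we query $\mathcal C$ with $Q$.
2. If $c$ is not retired and $t=h$, we query $\mathcal D$ with $Q$. By Lemma 3 the answer has at most $\lambda(L-1)<B$ points and includes all logged points of $P_h(Q)$. We keep it in main memory, query the static data structure, and discard these points from the output.
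3. If $c$ is not retired and $t<h$, we merge the short lists at $c$ into one list of fewer than $\lambda\theta_t$ points. The range tree returns $P_h(Q)$ as $O(\lambda^2)$ sorted lists, and we subtract the merged list from each of them. This costs $O(\lambda^3\theta_t/L+\frac kB)$ I/Os, which is $O(1+\frac kB)$ by Fact 4.

In all cases the query takes $O(\log_BN+\frac kB)$ I/Os.

**Space Usage and Updates.** For $\beta\ge7$ the cell tree has $O(\lambda^4N/K)$ nodes of $O(b^3)$ blocks each, so it occupies $O(N/B)$ blocks. There are $O(\lambda^4N/\Delta)\le N/2$ pruned points. By (1) they contribute $O(b^\alpha+N/B)$ to the cost of $\mathcal I$, and this is $O(N/B)$ for $\beta\ge\alpha$.

By Lemmas 2(b) and 3(c), the $r$ batches generate $O(r)$ batches with $\tilde O(rL)$ updates for $\mathcal I$, $\mathcal C$ and $\mathcal D$. All work done for them costs $\tilde O(r)$ I/Os. The hidden exponents do not depend on $\beta$. We can thus choose $\beta$ so large that each of the three data structures receives at most $N$ updates, and so that this work writes only $O(N/B)$ blocks. The space, including working space, is then dominated by the bound of Lemma 6.

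A phase and the rebuilding at its end cost $\tilde O(N/B)$ I/Os, and the phase contains $(r+1)L\ge NL/(Bb^\beta)$ updates. This also holds for $r=0$. The amortized cost is therefore $\tilde O(1/L)=O(b^\gamma/B)$ for an absolute constant $\gamma$. With $\delta=\min(\varepsilon/\gamma,1/2)$ we have $b^\gamma=O(B^\varepsilon+\log_2^\gamma N)$. This proves our main result.

**Theorem 1** *There is a constant $\gamma$ such that the following holds for every fixed $\varepsilon>0$ and all $B\ge2$. A set of $N$ three-dimensional points can be maintained deterministically in $O(\lceil\frac NB\rceil\log_2^2N(\log_2\log_2B)^2)$ blocks, so that orthogonal range reporting queries take $O(\log_BN+\frac kB)$ I/Os in the worst case, and insertions and deletions take $O(1/B^{1-\varepsilon}+(\log_2^\gamma N)/B)$ amortized I/Os.*

**Internal Memory.** Consider the word RAM with integer coordinates that fit into a word. We use Lemma 5 with $B=2$, so that $L=1$ and $b=\Theta(\log_2N)$. We rebuild the data structure whenever the number of updates reaches half of its initial size.

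A query consists of $O(\log_bN)$ short searches and $O(\log_bN+k)$ other steps. A short search involves $\log_2^{O(1)}N$ keys of $O(1)$ words, so it takes constant time in a static fusion tree [17]. The bits of a mask can also be listed in constant time each [17]. Building the fusion trees increases the update time by a polylogarithmic factor.

For each dimension beyond the third we use the tree of section 4.1, whose buffers are now empty. Every run of consecutive children of a node has a data structure for the remaining dimensions. A query interval decomposes into $O(\log_bN)$ runs and at most two leaves.

**Theorem 2** *For every fixed $d\ge3$ there is a word RAM data structure with $N\log_2^{O(1)}N$ space and $\log_2^{O(1)}N$ amortized update time that answers $d$-dimensional orthogonal range reporting queries in $O((\log_2N/\log_2\log_2N)^{d-2}+k)$ worst-case time.*

For $d=3$ this query time is optimal. With polylogarithmic update time and word size, even planar range emptiness requires $\Omega(\log_2N/\log_2\log_2N)$ time [6].

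## 6 Construction of the Static Data Structure

We use the grid recursion of Alstrup, Brodal and Rauhe [5], see also [20]. Rahul and Tao [25] give space-efficient external structures for the closely related top-$k$ problem. We claim no novelty for the method of this section, and include the details because we need a bound on the construction cost.

Let $\ell=\log_2\lambda$. For a set of $n\le N$ points write $s=\lceil n/B\rceil$. The data structures below may give up if their answer has more than $B\lambda^3$ points. In that case we discard the output collected so far and use one global range tree, which then needs only $O(k/B)$ I/Os. As in [22], a query is $(i,j,l)$-sided if it is bounded on $i$, $j$ and $l$ sides in $x$, $y$ and $z$, respectively.

**Dominance Queries.** Start with $\kappa=B\lceil\log_Bn\rceil$ and double $\kappa$ until $\kappa\ge\min(n,B\lambda^3)$. For each of these $O(\ell)$ values, store a $\kappa$-cutting and the list of points in each of its corners.

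To find a corner above $q$, sweep the corners by decreasing $z$-coordinate. Keep their maximal projections in a B-tree ordered by $x$ and made persistent by path copying. In the version for $q.z$, it suffices to test the successor of $q.x$. The B-tree needs $O(\log_Bn)=O(\kappa/B)$ blocks per corner, so the total space is $O(s\ell)$ blocks.

A query tries the cuttings in increasing order of $\kappa$. An attempt costs $O(\kappa/B)$ I/Os and fails only if $k>\kappa$. Hence the query cost is $O(\log_Bn+\frac kB)$.

**Adding a Side.** Build a balanced binary tree on one axis, with $\Theta(B)$ points per leaf. Each node stores data structures for its two children that are one-sided on this axis. After a search of $O(\log_Bn)$ I/Os, a two-sided query becomes two one-sided queries or the scan of a leaf. The space grows by a factor $O(\log_2s)$.

**$(2,2,1)$-Sided Queries.** Let $\bar s$ be $\log_BN$ plus a large constant. If $s\le\bar s$, store the points in a list. Otherwise let $g=\lceil\sqrt s/\log_2s\rceil$. Divide the points evenly into $g$ columns by $x$-coordinate, and also into $g$ rows by $y$-coordinate. Each of these $2g$ *slabs* is stored recursively and has dominance structures for the four orientations in $x$ and $y$.

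For each of the $g^2$ intersections of a row and a column, store its points sorted by $z$. Put the $B$ lowest points of every such list into one $(2,2,1)$-sided structure, obtained by adding two sides to a dominance structure. It takes $O(g^2\ell\log_2^2s)=O(s\ell)$ blocks. A query aligned with the slab boundaries is answered by querying this structure and continuing along each list whose $B$-th point is reported. This costs $O(1+\log_Bs+\frac kB)$ I/Os.

Let $s_j$ be the largest value of $s$ at recursion depth $j$, and let $a_j=\log_2s_j$. Then $a_{j+1}\le a_j/2+\log_2a_j+1$. While $s_j>\bar s$, the numbers $a_j$ decrease geometrically, so the product of the factors $1+(2\log_2a_j+2)/a_j$ is bounded. Hence
$$2^j\log_2s_j=O(\log_2s_0)=O(\lambda).\tag{5}$$
In particular, the depth is $O(\ell)$. The nodes at depth $j$ contain at most $2^jn$ points in total, and $2^j=O(\lambda/\log_2\bar s)$. The space is therefore $O(\lceil n/B\rceil\lambda\ell/\log_2\bar s)$ blocks.

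If two opposite sides of a query lie in the same slab, we pass the query to that slab. Otherwise, for each bounded side in $x$ and then in $y$, we cut off the part of the query in the slab containing that side. What remains is aligned with the slab boundaries.

Within their slabs, the parts cut off a $(2,2,1)$-sided query are $(1,2,1)$- or $(2,1,1)$-sided. A query of one of these two types yields two dominance queries and one query of its own type. The recursion thus follows at most four paths. By (5) its cost is $O(\ell+\log_BN+\frac kB)$.

If $\log_BN\ge\sqrt\lambda$, this query cost is optimal and the space is $O(\lceil n/B\rceil\lambda)$ blocks.

**Large Blocks.** If $\log_BN<\sqrt\lambda$, then $\ell=O(\log_2\log_2B)$. In this case each slab also stores $(1,2,1)$- and $(2,1,1)$-sided structures, obtained by adding one side. By (5) they need $O(\lceil n/B\rceil\lambda\ell)$ blocks per depth, and $O(\lceil n/B\rceil\lambda\ell^2)$ blocks in total.

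A query now follows one path until it reaches a leaf or is cut for the first time. In the latter case it is finished by $O(1)$ non-recursive queries. Nodes with $s>\sqrt B$ are passed in $O(\log_Bs)$ I/Os each, which sums to $O(\log_BN)$ by (5). The subtree of a highest node with $s\le\sqrt B$ has $O(s\log_2s)=O(B)$ slabs. We store their boundaries together, so the rest of the descent takes $O(1)$ I/Os.

In both cases we finally add the second side in $z$, which increases the space by a factor $O(\lambda)$. The components are built one at a time using sorting, Fact 3, a temporary range tree, and $\tilde O(1)$ I/Os per corner.

**Lemma 6** *A set of at most $N$ three-dimensional points can be stored in $O(\frac NB\log_2^2N(\log_2\log_2B)^2)$ blocks so that orthogonal range reporting queries take $O(\log_BN+\frac kB)$ I/Os. The data structure can be built within the same space in $\tilde O(N/B)$ I/Os.*

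## 7 Conclusion

We have shown that dynamic orthogonal range reporting in three dimensions has the same query cost as searching a B-tree, with polylogarithmic update cost and space overhead. When $B$ exceeds a fixed power of $\log_2N$, an update costs less than one I/O amortized. In this range the result also answers the question of [22] about faster updates.

The exponent $\gamma$ given by our proof is large, and we have not tried to optimize it. We do not know whether the optimal query cost can be combined with $O(\log_2^3N)$ updates for all $B$. Our update bounds are amortized, and we leave worst-case bounds open.
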